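\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,fullpage}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qi}{\mathrm{i}}
\newcommand{\qj}{\mathrm{j}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Optimal quaternionic line packings of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\geq2$ there is an equiangular tight frame of $n$ vectors in $\HH^{\lfloor n/2\rfloor}$.
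In particular, the quaternionic form of the $d\times 2d$ conjecture holds in every dimension, without exception.
The frames come from odd functions on abelian groups by way of the Sinkhorn normal form for unitary matrices, and they also give optimal packings in real and complex Grassmannians.
We then show that complete sets of quaternionic mutually unbiased bases need not be rigid, by exhibiting a nine-dimensional family of them in $\HH^4$.
\end{abstract}

\maketitle

\section{Introduction}

What is the best way to arrange $2m$ lines through the origin of an $m$-dimensional space?
Over the real numbers, the answer depends on the arithmetic of $m$, and it is usually unknown.
Over the complex numbers, a single formula is conjectured to give the optimal angle for every $m$.
This paper answers the question over the quaternions $\HH$.

We regard $\HH^m$ as a right vector space with inner product $\langle x,y\rangle=x^*y$.
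A packing of $n>m$ lines is represented by a matrix $\Phi=[\phi_1\cdots\phi_n]$ with unit columns, and it is \textit{optimal} if it has the least possible \textit{coherence}
\[
\mu(\Phi):=\max_{a\neq b}|\langle\phi_a,\phi_b\rangle|.
\]
Quaternionic matrices satisfy $\re\tr(AB)=\re\tr(BA)$, and this is all that the usual proof of the Welch bound~\cite{Welch} requires. In the Frobenius norm,
\[
n+n(n-1)\mu(\Phi)^2\geq\|\Phi^*\Phi\|_F^2=\|\Phi\Phi^*\|_F^2=\frac{n^2}{m}+\Big\|\Phi\Phi^*-\frac nm I\Big\|_F^2,
\]
and therefore
\begin{equation}\label{eq:welch}
\mu(\Phi)\geq\sqrt{\frac{n-m}{m(n-1)}}.
\end{equation}
Equality holds exactly when $\Phi\Phi^*=\frac nmI$ and $|\langle\phi_a,\phi_b\rangle|$ is the same for all $a\neq b$.
Such a matrix is called an $m\times n$ \textit{equiangular tight frame} (ETF).

A real $m\times 2m$ ETF is equivalent to a symmetric conference matrix of order $2m$, which forces $m$ to be odd and $2m-1$ to be a sum of two squares~\cite{vLS}.
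Fallon and Iverson~\cite{FI} conjectured that a complex $m\times2m$ ETF exists for every $m$. This is known as the \textit{$d\times2d$ conjecture}.
Iverson and Mixon~\cite{IM} proved it for $m\leq165$ with computer assistance, and several infinite families have been built from finite fields and from Hadamard and conference matrices~\cite{FI,IM,Glazyrin}.
For an odd number of lines, skew Hadamard matrices produce complex ETFs of size $m\times(2m+1)$ with $m$ odd~\cite{Renes,Strohmer}.
These sizes cannot all be reached over $\C$, since $\C^2$ contains at most four equiangular lines.

The quaternions leave more room.
Cohn, Kumar and Minton~\cite{CKM} gave computer-assisted existence proofs for quaternionic ETFs of finitely many sizes, and they conjectured that such frames exist in a wide range around $n=2m$ when $m$ is large.
Further examples appear in~\cite{EtTaouiQ,Waldron}.
To our knowledge, however, no earlier construction applies in every dimension.

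Section~\ref{sec:cores} reduces the problem to finding a quaternionic version of the core of a conference matrix.
In Section~\ref{sec:odd}, we produce such a core in every odd order.
The one deep ingredient is the theorem of Idel and Wolf~\cite{IW} on scaling unitary matrices, and the idea of applying the underlying intersection theorem to odd functions is due to Benoist~\cite{Benoist}.
His functions give skew-symmetric complex matrices, whereas a Gram matrix must be Hermitian.
Our observation is that multiplication by the quaternion $\qj$ turns the first symmetry into the second.
The result (Theorem~\ref{thm:main}) is an $m\times n$ quaternionic ETF whenever $n\geq2$ and
\[
n\in\{2m-1,\ 2m,\ 2m+1\}.
\]
This does not settle the complex conjecture; see Remark~\ref{rem:complex}.

Section~\ref{sec:mub} turns to optimal packings with many more lines, namely complete sets of mutually unbiased bases.
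Kantor~\cite{Kantor} constructed these over $\HH$ from orthogonal spreads, a method that gives finitely many sets in each dimension to which it applies.
It is natural to ask whether a complete set can ever be deformed.
Cohn, Kumar and Minton~\cite{CKM} found by computer that this happens in the octonionic projective plane.
We show by an explicit construction that it also happens in $\HH^4$ (Theorem~\ref{thm:mub}).

\section{Projections and conference cores}\label{sec:cores}

\subsection{Review of quaternionic matrices}

We write $\HH=\C\oplus\C\qj$, where $\qj^2=-1$.
For $z\in\C$,
\begin{equation}\label{eq:j}
\qj z=\overline z\qj\qquad\text{and}\qquad\overline{z\qj}=-z\qj.
\end{equation}
The spectral theorem holds over $\HH$: every Hermitian matrix equals $UDU^*$ with $U$ unitary and $D$ real and diagonal~\cite{Zhang}.
As a consequence, we may construct ETFs through their Gram matrices.

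\begin{lemma}\label{lem:gram}
Let $1\leq m<n$, and let $P$ be an $n\times n$ quaternionic matrix with $P=P^*=P^2$.
Suppose that every diagonal entry of $P$ equals $m/n$, and that all off-diagonal entries have the same modulus.
Then there are quaternionic ETFs of sizes $m\times n$ and $(n-m)\times n$.
\end{lemma}

\begin{proof}
Write $P=UDU^*$ as above.
The diagonal entries of $D$ are $0$ or $1$, and their sum is $\re\tr P=m$.
Let $\Phi$ be $\sqrt{n/m}$ times the matrix formed by the $m$ rows of $U^*$ that correspond to the ones.
Then $\Phi\Phi^*=\frac nmI$ and $\Phi^*\Phi=\frac nmP$, so $\Phi$ is an ETF.
The same argument applies to $I-P$.
\end{proof}

\subsection{Conference cores}

Let $\one$ be the all-ones column vector, and let $J=\one\one^T$.

\begin{defn}
A \textit{conference core} of order $v$ is a $v\times v$ quaternionic matrix $K$ such that
\begin{enumerate}[(C1)]
\item $K^*=K$,
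\item the diagonal entries of $K$ are zero and its other entries have modulus $1$,
\item $K\one=0$ and $K^2=vI-J$.
\end{enumerate}
The core is \textit{pure} if all of its entries have real part zero.
\end{defn}

\begin{example}\label{ex:paley}
Let $q$ be an odd prime power, and let $\eta$ be the quadratic character of $\F_q$.
When $q\equiv1\pmod4$, Paley's matrix $[\eta(g-h)]_{g,h\in\F_q}$ is a real conference core.
When $q\equiv3\pmod4$, this matrix is skew-symmetric, and multiplying it by $\qi$ gives a pure conference core.
\end{example}

The standard ways of passing from these examples to ETFs, as in~\cite{vLS,Renes,Strohmer}, do not require the entries to commute.

\begin{prop}\label{prop:core}
Let $K$ be a conference core of odd order $v=2k+1$.
\begin{enumerate}[(i)]
\item There is a quaternionic ETF of size $(k+1)\times(2k+2)$.
\item If $K$ is pure and $k\geq1$, there are quaternionic ETFs of sizes $k\times v$ and $(k+1)\times v$.
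\end{enumerate}
\end{prop}

\begin{proof}
For (i), set
\[
S=\begin{bmatrix}0&\one^T\\ \one&K\end{bmatrix}.
\]
This matrix is Hermitian, with zero diagonal and unimodular off-diagonal entries.
Since $\one^TK=(K\one)^*=0$, we have
\[
S^2=\begin{bmatrix}v&\one^TK\\ K\one&J+K^2\end{bmatrix}=vI.
\]
Hence, Lemma~\ref{lem:gram} applies to $\frac12(I+S/\sqrt v)$.

For (ii), let $E=I-J/v$.
Then $E$ is an orthogonal projection, and (C1) and (C3) give $EK=KE=K$ and $K^2=vE$.
It follows that
\begin{equation}\label{eq:P}
P=\frac12\Big(E+\frac1{\sqrt v}K\Big)
\end{equation}
is Hermitian and idempotent.
Its diagonal entries equal $\frac12(1-\frac1v)=\frac kv$.
Because $K$ is pure, each off-diagonal entry of $P$ has real part $-\frac1{2v}$ and imaginary part of modulus $\frac1{2\sqrt v}$.
Its squared modulus is therefore $\frac{v+1}{4v^2}$, and Lemma~\ref{lem:gram} applies again.
\end{proof}

\section{Conference cores from odd functions}\label{sec:odd}

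In this section, we find a pure conference core of every odd order.
We rely on the following result, whose proof uses the fact that the Clifford torus in complex projective space cannot be displaced by a Hamiltonian isotopy~\cite{BEP,Cho}.

\begin{theorem}[{Idel and Wolf \cite[Theorem~2]{IW}}]\label{thm:IW}
For every complex unitary matrix $U$, there are diagonal unitary matrices $L$ and $R$ such that every row sum and column sum of $LUR$ equals $1$.
\end{theorem}

In particular, all entries of the vectors $z=R\one$ and $Uz=L^{-1}\one$ have modulus $1$.

Let $G$ be an abelian group of odd order $v=2k+1$, written additively, and let $\widehat G$ be its group of complex characters.
The Fourier transform
\[
\widehat c(\chi)=\frac1{\sqrt v}\sum_{g\in G}c(g)\overline{\chi(g)}\qquad(\chi\in\widehat G)
\]
is a unitary map $\C^G\to\C^{\widehat G}$.
A function $c$ is \textit{odd} if $c(-g)=-c(g)$ for all $g$.
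In that case $\widehat c(\overline\chi)=-\widehat c(\chi)$, so $c$ vanishes at $0$ and $\widehat c$ vanishes at the trivial character.
The next lemma is Benoist's argument~\cite{Benoist}, which he gave for cyclic groups.

\begin{lemma}\label{lem:odd}
There is an odd function $c\colon G\to\C$ with $|c(g)|=1$ for every $g\neq0$ and $|\widehat c(\chi)|=1$ for every nontrivial $\chi\in\widehat G$.
\end{lemma}

\begin{proof}
We may assume $k\geq1$.
Since $v$ is odd, the nonzero elements of $G$ fall into $k$ pairs $\{g,-g\}$, and the nontrivial characters fall into $k$ pairs $\{\chi,\overline\chi\}$.
Let $G_+$ and $\widehat G_+$ contain one member of each pair.
The odd functions on $G$ and on $\widehat G$ have orthonormal bases
\[
\Big\{\tfrac1{\sqrt2}(\delta_g-\delta_{-g})\Big\}_{g\in G_+}
\qquad\text{and}\qquad
\Big\{\tfrac1{\sqrt2}(\delta_\chi-\delta_{\overline\chi})\Big\}_{\chi\in\widehat G_+},
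\]
respectively.
In these bases, the Fourier transform restricts to a $k\times k$ unitary matrix $U$.
By Theorem~\ref{thm:IW}, there is a vector $z$ for which both $z$ and $Uz$ have unimodular entries.
Put $c=\sum_{g\in G_+}z_g(\delta_g-\delta_{-g})$.
Then $\widehat c=\sum_{\chi\in\widehat G_+}(Uz)_\chi(\delta_\chi-\delta_{\overline\chi})$, as required.
\end{proof}

\begin{prop}\label{prop:pure}
Let $c$ be as in Lemma~\ref{lem:odd}.
Then the $G\times G$ matrix $K$ with entries
\[
K_{g,h}=c(g-h)\,\qj
\]
is a pure conference core.
\end{prop}

\begin{proof}
Every element of $\C\qj$ has real part zero, and (C2) follows from the choice of $c$.
By \eqref{eq:j} and the oddness of $c$,
\[
\overline{K_{h,g}}=-c(h-g)\qj=c(g-h)\qj=K_{g,h},
\]
which is (C1).

For (C3), write $K=C\qj$, where $C=[c(g-h)]_{g,h\in G}$.
Each character $\chi$ is an eigenvector of $C$ with eigenvalue $\sqrt v\,\widehat c(\chi)$.
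This eigenvalue is $0$ for the trivial character, and it has modulus $\sqrt v$ for all the others.
As the characters form an orthogonal basis, we obtain $C\one=0$ and $CC^*=vI-J$.
In particular, $K\one=0$.
Finally, $C^T=-C$ implies $C^*=-\overline C$, and so \eqref{eq:j} gives
\[
K^2=C\qj C\qj=C\overline C\qj^2=CC^*=vI-J.\qedhere
\]
\end{proof}

Our main result follows.

\begin{theorem}\label{thm:main}
For every $n\geq2$ and each $m\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, there is a quaternionic ETF of size $m\times n$.
In particular, for every $m\geq1$, the least coherence of $2m$ lines in $\HH^m$ is $1/\sqrt{2m-1}$.
\end{theorem}

\begin{proof}
Taking $G$ to be cyclic in Proposition~\ref{prop:pure} gives a pure conference core of every odd order.
Apply Proposition~\ref{prop:core}(i) with $v=n-1$ when $n$ is even, and Proposition~\ref{prop:core}(ii) with $v=n$ when $n$ is odd.
The last statement is the case $n=2m$ of \eqref{eq:welch}.
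\end{proof}

\begin{example}
When $G$ is the additive group of a finite field, any multiplicative character $c$ with $c(-1)=-1$ satisfies Lemma~\ref{lem:odd}, by the formula for the modulus of a Gauss sum.
For $G=\Z_5$, we may take
\[
\big(c(0),c(1),c(2),c(3),c(4)\big)=(0,1,\qi,-\qi,-1).
\]
This produces a $2\times5$ ETF, a size that does not occur over $\C$.
Multiplicative characters were used in a related way to construct equi-isoclinic planes in~\cite{EtTaouiP,FIJM}.
\end{example}

\begin{rem}\label{rem:complex}
The entries of $K$ lie in a single copy of $\C$ inside $\HH$ only when $c$ is a constant multiple of a real function.
For an odd function with values $\pm1$ away from $0$, the conclusion of Lemma~\ref{lem:odd} says that $c^{-1}(1)$ is a skew Hadamard difference set.
Theorem~\ref{thm:IW} gives no control over the phases of $c$, so our argument does not produce complex ETFs.
\end{rem}

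\subsection{The frames as group orbits}

For odd $n$, the frame vectors have a simple description in terms of $\widehat c$.
Keep the notation above, with $k\geq1$.
For $\chi\in\widehat G_+$, the quaternion $u_\chi=\qi\,\widehat c(\chi)\,\qj$ has modulus $1$ and real part $0$, so $u_\chi^2=-1$.
Consequently,
\[
\rho_\chi(g)=\re\chi(g)+u_\chi\im\chi(g)\qquad(g\in G)
\]
defines a homomorphism from $G$ to the group of unit quaternions.

\begin{cor}
The vectors $\phi_g=k^{-1/2}\big(\rho_\chi(-g)\big)_{\chi\in\widehat G_+}$, for $g\in G$, form a $k\times v$ ETF.
Thus every abelian group of odd order $v\geq3$ generates an ETF for $\HH^{(v-1)/2}$ under a diagonal unitary representation.
\end{cor}

\begin{proof}
Character orthogonality and Fourier inversion give
\[
\sum_{\chi\in\widehat G_+}\re\chi(g)=\frac{v\delta_0(g)-1}{2}
\qquad\text{and}\qquad
c(g)=\frac{2\qi}{\sqrt v}\sum_{\chi\in\widehat G_+}\widehat c(\chi)\im\chi(g).
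\]
Therefore,
\[
\langle\phi_g,\phi_h\rangle
=\frac1k\sum_{\chi\in\widehat G_+}\rho_\chi(g-h)
=\frac{v\delta_0(g-h)-1+\sqrt v\,c(g-h)\qj}{2k}
=\frac vkP_{g,h},
\]
where $P$ is the projection in \eqref{eq:P}.
Hence the $\phi_g$ are unit vectors with squared coherence $\frac{v+1}{4k^2}$, which is equality in \eqref{eq:welch}.
\end{proof}

\subsection{Packings of real and complex subspaces}

Restricting scalars turns a quaternionic line into a complex plane, or into a real subspace of dimension $4$.
Recall that subspaces of equal dimension are \textit{equi-isoclinic} if all principal angles between distinct members coincide.
For $r$-dimensional subspaces with orthogonal projections $P$ and $Q$, the squared \textit{chordal distance} is $r-\tr(PQ)$.

\begin{cor}
Let $m$ and $n$ be as in Theorem~\ref{thm:main}.
There are $n$ equi-isoclinic subspaces of dimension $2$ in $\C^{2m}$, and $n$ equi-isoclinic subspaces of dimension $4$ in $\R^{4m}$, that maximize the minimum chordal distance in their Grassmannians.
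\end{cor}

\begin{proof}
Let $\Phi$ be the ETF of Theorem~\ref{thm:main}, and let $\mu$ be its coherence.
The projections $P_a=\phi_a\phi_a^*$ satisfy $P_aP_bP_a=\mu^2P_a$ for $a\neq b$.
After restricting scalars, they are orthogonal projections of rank $r=2$ or $r=4$ on a space of dimension $rm$.
The same identity shows that their ranges are equi-isoclinic and that $\tr(P_aP_b)=r\mu^2$.

Optimality follows from the simplex bound~\cite{CHS}.
Explicitly, any $n$ orthogonal projections $Q_a$ of rank $r$ on this space satisfy
\[
nr+\sum_{a\neq b}\tr(Q_aQ_b)=\Big\|\sum_aQ_a\Big\|_F^2\geq\frac{(nr)^2}{rm}.
\]
Thus $\tr(Q_aQ_b)\geq\frac{r(n-m)}{m(n-1)}=r\mu^2$ for some $a\neq b$.
\end{proof}

\section{A continuous family of mutually unbiased bases}\label{sec:mub}

Orthonormal bases of $\HH^m$ are \textit{mutually unbiased} if $|\langle x,y\rangle|^2=1/m$ whenever $x$ and $y$ come from different bases.
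Let us recall why large sets of such bases are optimal packings.
The map $x\mapsto xx^*-I/m$ takes unit vectors into the real space of traceless Hermitian matrices, which has dimension $(m-1)(2m+1)$.
The images of $x$ and $y$ have inner product $|\langle x,y\rangle|^2-1/m$.
Mutually unbiased bases therefore give mutually orthogonal subspaces of dimension $m-1$, and for $m\geq2$ there can be at most $2m+1$ of them.
A set of this size is \textit{complete}.
Among any $N+2$ vectors in $\R^N$, two have nonnegative inner product~\cite{Rankin}.
It follows that any $m(2m+1)$ lines have coherence at least $1/\sqrt m$, so the lines of a complete set form an optimal packing.

We call two packings \textit{equivalent} if a quaternionic unitary matrix carries one set of lines onto the other.

\begin{theorem}\label{thm:mub}
There is a continuous family $\{\mathcal M_R\}_{R\in\SO(3)^3}$ of complete sets of mutually unbiased bases in $\HH^4$ in which each equivalence class occurs for only finitely many $R$.
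In particular, the optimal packings of $36$ lines in $\HH^4$ include a nine-dimensional family of equivalence classes.
\end{theorem}

The construction is easiest to describe in complex coordinates.
Right multiplication by $\qj$ is an antiunitary operator on $\HH^m\cong\C^{2m}$ whose square is $-I$.
Conversely, let $\Theta$ be any antiunitary operator on $\C^{2m}$ with $\Theta^2=-I$.
There is an orthonormal basis of the form $e_1,\Theta e_1,\dots,e_m,\Theta e_m$, and this identifies $\C^{2m}$ with $\HH^m$ in such a way that $\Theta$ becomes right multiplication by $\qj$.
Under this identification, projections onto quaternionic lines are the orthogonal projections of complex rank $2$ that commute with $\Theta$.
If $P_x$ and $P_y$ correspond to unit vectors $x$ and $y$, then $P_xP_yP_x=|\langle x,y\rangle|^2P_x$, and hence
\begin{equation}\label{eq:trace}
\tr(P_xP_y)=2|\langle x,y\rangle|^2.
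\end{equation}
Here and below, traces are taken over $\C$.

We take $\C^8=\C^2\otimes\C^2\otimes\C^2$ and $\Theta=\theta\otimes\theta\otimes\theta$, where $\theta(z_1,z_2)=(-\overline{z_2},\overline{z_1})$.
Since $\theta^2=-I$, we also have $\Theta^2=-I$.
Index both the tensor factors and the Pauli matrices
\[
\sigma_0=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\sigma_1=\begin{bmatrix}0&-\qi\\ \qi&0\end{bmatrix},\qquad
\sigma_2=\begin{bmatrix}1&0\\0&-1\end{bmatrix}
\]
by $\Z_3$.
These matrices are Hermitian and traceless, and they satisfy
\begin{equation}\label{eq:pauli}
\sigma_a^2=I,\qquad
\sigma_a\sigma_{a+1}=-\sigma_{a+1}\sigma_a=\qi\sigma_{a+2},\qquad
\theta\sigma_a=-\sigma_a\theta.
\end{equation}
For any $O\in\SO(3)$, the rotated matrices $\sigma_b^O=\sum_aO_{b,a}\sigma_a$ have all the same properties.

Fix $R=(R_0,R_1,R_2)\in\SO(3)^3$.
For $\alpha,a,b\in\Z_3$, let $T_R(\alpha,a,b)$ be the operator on $\C^8$ that acts as
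\[
\sigma_a\ \text{on factor }\alpha,\qquad
\sigma_b^{R_{\alpha+1}}\ \text{on factor }\alpha+1,\qquad
I\ \text{on factor }\alpha+2.
\]
Let $\mathcal E$ consist of the four sign vectors $\epsilon\in\{\pm1\}^{\Z_3}$ with $\epsilon_0\epsilon_1\epsilon_2=-1$, and define
\begin{equation}\label{eq:proj}
P_R(\alpha,s,\epsilon)=\frac14\Big(I+\sum_{a\in\Z_3}\epsilon_aT_R(\alpha,a,a+s)\Big)
\qquad(\alpha,s\in\Z_3;\ \epsilon\in\mathcal E).
\end{equation}
For fixed $\alpha$, this is the familiar triple of mutually unbiased, maximally entangled bases for two qubits (see~\cite{LBZ}), placed on the factors $\alpha$ and $\alpha+1$.
The freedom comes from the fact that the three triples can be rotated independently.

\begin{lemma}\label{lem:mub}
The $36$ operators in \eqref{eq:proj} are the projections onto the lines of nine mutually unbiased bases of $\HH^4$, one basis for each pair $(\alpha,s)$.
\end{lemma}

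\begin{proof}
Each $T_R(\alpha,a,b)$ is a traceless Hermitian involution.
It commutes with $\Theta$, since exactly two of its tensor factors anticommute with $\theta$.
Moreover, these $27$ operators are pairwise orthogonal in the trace inner product.
For two with the same $\alpha$, this follows from \eqref{eq:pauli}.
For two with different $\alpha$, there is a tensor factor on which one acts as the identity and the other acts as a traceless matrix.

Now fix $(\alpha,s)$, and abbreviate $T_a=T_R(\alpha,a,a+s)$.
By \eqref{eq:pauli}, $T_0T_1=T_1T_0=-T_2$, and so
\[
P_R(\alpha,s,\epsilon)=\frac{I+\epsilon_0T_0}2\cdot\frac{I+\epsilon_1T_1}2.
\]
As $\epsilon$ ranges over $\mathcal E$, these are the four joint spectral projections of $T_0$ and $T_1$.
Each has trace $2$ and commutes with $\Theta$.
Their ranges are therefore the lines of an orthonormal basis of $\HH^4$.

Distinct pairs $(\alpha,s)$ and $(\alpha',s')$ involve disjoint sets of the $27$ operators.
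Thus,
\[
\tr\big(P_R(\alpha,s,\epsilon)P_R(\alpha',s',\epsilon')\big)=\frac1{16}\tr I=\frac12,
\]
and \eqref{eq:trace} shows that the two bases are unbiased.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mub}]
Let $\mathcal M_R$ be the set given by Lemma~\ref{lem:mub}.
It depends continuously on $R$, and its lines are labeled by the triples $(\alpha,s,\epsilon)$.

Suppose first that a quaternionic unitary $W$ carries $\mathcal M_R$ to $\mathcal M_{R'}$ and preserves labels.
Then $W$ is also a complex unitary operator on $\C^8$.
From \eqref{eq:proj} we recover
\[
T_R(\alpha,a,a+s)=\sum_{\epsilon\in\mathcal E}\epsilon_aP_R(\alpha,s,\epsilon),
\]
and so $WT_R(\alpha,a,b)W^{-1}=T_{R'}(\alpha,a,b)$ for all $\alpha$, $a$ and $b$.
On the other hand, computing one tensor factor at a time gives
\[
\tr\big(T_R(0,a_0,b_1)\,T_R(1,a_1,b_2)\,T_R(2,a_2,b_0)\big)
=\prod_{\alpha\in\Z_3}\tr\big(\sigma_{a_\alpha}\sigma_{b_\alpha}^{R_\alpha}\big)
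=8\prod_{\alpha\in\Z_3}(R_\alpha)_{b_\alpha,a_\alpha}.
\]
Conjugation by $W$ preserves these traces, so
\[
R_0\otimes R_1\otimes R_2=R_0'\otimes R_1'\otimes R_2'.
\]
It follows that $R'_\alpha=t_\alpha R_\alpha$ for some real numbers $t_\alpha$.
Taking determinants gives $t_\alpha^3=1$, and we conclude that $R'=R$.

In general, an equivalence from $\mathcal M_R$ to $\mathcal M_{R'}$ induces a permutation of the $36$ labels.
If equivalences from $\mathcal M_R$ to $\mathcal M_{R'}$ and to $\mathcal M_{R''}$ induce the same permutation, then they combine to give a label-preserving equivalence from $\mathcal M_{R'}$ to $\mathcal M_{R''}$, and so $R'=R''$.
Each equivalence class therefore occurs for at most $36!$ points of the nine-dimensional manifold $\SO(3)^3$.
\end{proof}

\begin{rem}
Since there are only finitely many spreads in a finite vector space, all but finitely many of the $\mathcal M_R$ are inequivalent to the sets constructed in~\cite{Kantor}.
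Our construction is particular to dimension $4$, where the $27$ operators that act on two of the three qubits span all traceless Hermitian matrices.
We do not know whether complete sets can be deformed in any higher dimension.
\end{rem}

\end{document}
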